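\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pos}[1]{\left[#1\right]^{+}}
\newcommand{\eps}{\varepsilon}

\title{Prophet inequality for bipartite matching:\\ static prices with reservations are nearly optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prophet inequality for weighted bipartite matching with edge arrivals. Gravin and Wang obtained an approximation guarantee of $3$ with static vertex prices, and later work placed the optimal guarantee between $7/3\approx2.333$ and $(3+\sqrt5)/2\approx2.618$. We show that it lies between $2.551$ and $31/12<2.584$. Our policy uses static vertex prices together with a random initial matching of reservations, and it does not know the arrival order. Our lower bound holds for every online algorithm, even on simple graphs with a known order. We also show that no online contention resolution scheme attains the guarantee $31/12$, and that no policy whose outcome distribution is independent of the order does better than $2.577$.
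\end{abstract}

\section{Introduction}

A prophet inequality measures how much a decision maker loses by seeing independent random values one at a time. In the classical version, due to Krengel and Sucheston~\cite{KS77}, one of the non-negative values $X_1,\dots,X_n$ may be kept, and some stopping rule $\tau$ satisfies
\[
2\cdot\Ex[X_\tau]\ge\Ex[\max_i X_i].
\]
The factor $2$ is optimal, and Samuel-Cahn~\cite{SC84} attained it with a single threshold.

\paragraph{Matching.} Suppose now that the values sit on the edges of a bipartite graph, that the edges arrive in an arbitrary order, and that the accepted edges must form a matching. Gravin and Wang~\cite{GW19} proved a guarantee of $3$ for this problem and a lower bound of $2.25$. The best guarantee known is $(3+\sqrt5)/2\approx2.618$, due to Aminian, Niazadeh and Nuti~\cite{ANN26}. The best lower bound known for bipartite graphs is $7/3$, due to Correa et al.~\cite{CCFPW22}.

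\paragraph{Prices and reservations.} The vertex-additive policies of~\cite{GW19} fix a price for each vertex and take any available edge whose value covers its two prices. The scheme of~\cite{ANN26} starts from a random imaginary matching, whose edges hold their endpoints until they arrive. We call these edges \emph{reservations}. Our policy uses both devices. Its parameters are all fixed in advance, and the distribution of its outcome is the same for every order. Unlike a pure threshold policy, it may decline an available edge that covers its prices.

\paragraph{Our results.} We determine the optimal guarantee to within $1.3\%$.
\begin{itemize}
\item Every instance has a vertex-additive policy with reservations that earns at least $12/31>0.387$ of the prophet's value in every order (Theorem~\ref{th:main}).
\item No online algorithm has a guarantee below $2626/1029>2.551$. Equivalently, none can always earn $0.392$ of the prophet's value (Theorem~\ref{th:lower}).
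\item No online contention resolution scheme for bipartite matchings is $0.386$-selectable (Theorem~\ref{th:ocrs}). Thus the usual reduction to such schemes cannot give our guarantee.
\item No policy whose outcome distribution is independent of the order has a guarantee below $2.577$ (Theorem~\ref{th:stationary}). In this class our policy is optimal to within $0.25\%$.
\end{itemize}
The exact constant remains open. Our guarantee is an existence statement, and we make no claim about the time needed to compute the parameters.

The constant $(3+\sqrt5)/2$ arises when every vertex is covered with probability $\alpha$ and every edge must find both ends free with probability $\alpha=(1-\alpha)^2$. We instead split the prophet's allocation into three plans, one busy and two light. Averaged over the plans, the two ends of an edge are then free together more often than independence would give. The split is possible because, at any one vertex, the prophet cannot select many different values nearly every time they occur. The best of the three plans yields the prices.

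In the lower bound, the vertices that offer a sure payoff in one layer of the graph are the vertices needed for the random edges of the next layer. The prophet needs only a vanishing fraction of them for the second purpose. An online algorithm does not know which ones to save.

\subsection{Related Work}

Kleinberg and Weinberg~\cite{KW12} proved prophet inequalities for intersections of matroids, which include bipartite matchings. When the vertices of one side arrive with all their edges, static prices give the optimal factor $2$~\cite{FGL15}. See~\cite{HTW24} for a survey of online matching.

\paragraph{Contention resolution.} The improvements on~\cite{GW19} have come from online contention resolution schemes (OCRSs)~\cite{FSZ16}. A $c$-selectable OCRS gives a guarantee of $1/c$. Ezra et al.~\cite{EFGT20} obtained $c=0.337$, and MacRury, Ma and Grammel~\cite{MMG23} obtained $c=0.349$ for bipartite graphs. The value $c=(3-\sqrt5)/2$ of~\cite{ANN26} is optimal among stationary schemes, whose output distribution does not depend on the order. Stationary schemes for general graphs are studied further in~\cite{BME26}.

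The closest work is~\cite{ANN26}. Lemmas~\ref{lem:stationary} and~\ref{lem:gibbs} below are in substance taken from there, and the correlation inequality they use goes back to Heilmann and Lieb~\cite{HL72}. Lemma~\ref{lem:prophet} is a form of the natural LP constraints of Huang and Shu~\cite{HS21}. The new step in the algorithm is the decomposition into three plans.

\paragraph{Lower bounds.} Soto and Verdugo~\cite{SV24} raised the bound of~\cite{CCFPW22} to about $2.387$ using a non-bipartite graph. Theorem~\ref{th:lower} improves this bound as well. Our instance keeps the three batches of edges (sure, random, and rare) used in~\cite{GW19} and adds the layered structure.

\section{Preliminaries}

Let $G$ be a finite bipartite multigraph with sides $L,R$, vertex set $V=L\cup R$ and edge set $E$. We write $e=(i,j)$ for an edge with ends $i\in L$ and $j\in R$, and $\pos{x}=\max\{x,0\}$.

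\paragraph{Bayesian online selection problem.} The edge values $v_e\ge0$ are independent, with known distributions $F_e$ of finite mean. The edges are revealed with their values in an unknown order, which is independent of the values and of the policy's coins. Each edge is accepted or rejected on arrival, and the accepted edges must form a matching.

It is convenient to write $v_e=w_e(\xi_e)$, where the $\xi_e$ are independent exponential variables of mean one and $w_e(t)=F_e^{-1}(\exp(-t))$. The function $w_e$ is non-increasing, so a small $\xi_e$ means a high value. We put $W_e(s)=\int_0^s w_e$, which is finite and concave. Integrals without limits are over $(0,\infty)$ with Lebesgue measure.

\paragraph{Approximation guarantees.} Let $\OPT$ be a matching of maximum value, with ties broken by a fixed rule, and let $\opt$ be its expected value. A policy has guarantee $T$ if its expected payoff is at least $\opt/T$ in every order.

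\section{Online Algorithm}

A \emph{vertex-additive policy with reservations} has a price $p_u\in[0,\infty]$ for each vertex. An edge $e=(i,j)$ \emph{passes} if $v_e>p_i+p_j$. If $v_e=p_i+p_j$, it passes with a fixed probability that may depend on $e$. Let $q_e$ be the probability that $e$ passes. The policy also has weights $\lambda_e\ge0$ with $\lambda_e/(1+\lambda_e)\le q_e$. They define the Gibbs distribution $\mu_\lambda(M)\propto\prod_{e\in M}\lambda_e$ on the matchings of $G$.

The policy first draws $S\sim\mu_\lambda$. When $e$ arrives, it does the following.
\begin{enumerate}
\item It removes $e$ from $S$ if $e\in S$.
\item If $e$ passes and $S$ covers neither end of $e$, then with probability $\lambda_e/((1+\lambda_e)q_e)$ it accepts $e$ and adds it to $S$. Otherwise it rejects $e$.
\end{enumerate}
The set $S$ is always a matching. It consists of the accepted edges and of reservations for edges still to come.

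\subsection{Analysis of policies with reservations}

\begin{lemma}\label{lem:stationary}
In every order, the accepted matching has distribution $\mu_\lambda$. Given this matching, the values of its edges are independent, each distributed as $v_e$ conditioned on passing.
\end{lemma}
\begin{proof}
Given $S\setminus\{e\}$, the update puts $e$ in $S$ with probability $\lambda_e/(1+\lambda_e)$ if $e$ can be added, and with probability $0$ otherwise. This is the conditional law under $\mu_\lambda$, so each update preserves $\mu_\lambda$. At the end, $S$ is the accepted matching. The run depends on the values only through which edges pass, and this gives the second claim.
\end{proof}

\begin{lemma}\label{lem:gibbs}
Let $x\in\mathbb R_+^E$ satisfy $x(u):=\sum_{e\ni u}x_e<1$ for all $u\in V$. There are weights $\lambda$ such that $\Prb_{M\sim\mu_\lambda}[e\in M]=x_e$ and
\[
\lambda_e\le\frac{x_e}{(1-x(i))(1-x(j))}\qquad\text{for every }e=(i,j).
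\]
\end{lemma}
\begin{proof}
Give weight $0$ to the edges with $x_e=0$ and delete them. Since $G$ is bipartite, $x$ is then an interior point of the matching polytope. Hence the function
\[
\theta\mapsto\ln\sum_M\exp\Big(\sum_{e\in M}\theta_e\Big)-\sum_e\theta_ex_e
\]
tends to infinity with $\|\theta\|$. At its minimizer, the weights $\lambda_e=\exp(\theta_e)$ give the marginals $x$.

Let $Z(H)$ be the total weight of the matchings of a subgraph $H$. We claim that
\[
Z(G-i)\,Z(G-j)\le Z(G)\,Z(G-i-j)\qquad(i\in L,\ j\in R).
\]
Take a matching $M$ missing $i$ and a matching $M'$ missing $j$. The component of $i$ in $M\triangle M'$ is a path $Q$ starting at $i$, possibly with no edges. It enters $R$ only along edges of $M'$, so it avoids $j$. Thus $M'\triangle Q$ misses both $i$ and $j$. The map $(M,M')\mapsto(M\triangle Q,M'\triangle Q)$ preserves the product of the weights. It is injective because it preserves $M\triangle M'$. This proves the claim, and therefore
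\[
x_e=\lambda_e\frac{Z(G-i-j)}{Z(G)}\ge\lambda_e(1-x(i))(1-x(j)).\qedhere
\]
\end{proof}

We now reduce the choice of a policy to a deterministic problem. For $z\in(0,1]^V$, a \emph{$z$-plan} is a family of measurable functions $y_e:(0,\infty)\to\mathbb R_+$ such that
\begin{equation}\label{eq:plan}
y_e(t)\le z_iz_j\quad\text{for all }e=(i,j)\text{ and }t,
\qquad\quad
\sum_{e\ni u}\int y_e\le1-z_u\quad\text{for all }u\in V.
\end{equation}
Its value is $\val(y)=\sum_e\int w_ey_e$. One may think of $z_u$ as the probability that $u$ stays free.

\begin{lemma}\label{lem:prices}
For every $z$-plan $y$, some vertex-additive policy with reservations has expected payoff at least $\val(y)$ in every order.
\end{lemma}
\begin{proof}
Consider the concave program
\begin{equation}\label{eq:program}
\max_{s\in\mathbb R_+^E}\ \sum_{e=(i,j)}z_iz_jW_e(s_e)
\quad\text{subject to}\quad
\sum_{e=(i,j)\ni u}z_iz_js_e\le1-z_u\quad(u\in V).
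\end{equation}
The point $s_e=\int y_e/(z_iz_j)$ is feasible. Its objective is at least $\val(y)$, because $w_e$ is non-increasing and $y_e\le z_iz_j$. From now on let $s$ be an optimal solution.

Give price $\infty$ to each vertex with $z_u=1$. Its edges have $s_e=0$, and we remove them and the vertex from the program. The remaining vertex constraints are strict at the origin, so they have Lagrange multipliers $p_u\ge0$. Each remaining $s_e$ then maximizes $W_e(t)-(p_i+p_j)t$ over $t\ge0$. Consequently $w_e\ge p_i+p_j$ on $(0,s_e)$ and $w_e\le p_i+p_j$ on $(s_e,\infty)$. With the prices $p$ and suitable tie-breaking probabilities, we may therefore identify the event that $e$ passes with $\{\xi_e\le s_e\}$. In particular $q_e=1-\exp(-s_e)$.

Apply Lemma~\ref{lem:gibbs} to $x_e=z_iz_js_e$. Since $1-x(u)\ge z_u>0$, we get
\[
\lambda_e\le s_e\le\exp(s_e)-1=q_e/(1-q_e),
\]
so the weights are admissible. If $s_e>0$, then Chebyshev's integral inequality for the non-increasing functions $w_e(t)$ and $\exp(-t)$ gives $\Ex[v_e\mid\xi_e\le s_e]\ge W_e(s_e)/s_e$. By Lemma~\ref{lem:stationary}, the expected payoff is at least $\sum_{e:s_e>0}x_eW_e(s_e)/s_e$. This is the optimum of~\eqref{eq:program}.
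\end{proof}

\subsection{Optimization of the parameters}

We describe the prophet by the functions
\[
\rho_e(t)=\exp(-t)\cdot\Prb[e\in\OPT\mid\xi_e=t]\in[0,1].
\]
They satisfy $\opt=\sum_e\int w_e\rho_e$ and $\sum_{e\ni u}\int\rho_e\le1$ for every $u$. The next lemma is the extra information that separates the prophet from the ex-ante relaxation.

\begin{lemma}\label{lem:prophet}
For every $u\in V$ and $c\in(0,1]$,
\[
\sum_{e\ni u}\int\pos{\rho_e-c}\le g(c):=1-c+c\ln c.
\]
\end{lemma}
\begin{proof}
Let $I_e=\{t:\rho_e(t)>c\}$, and let $s=\sum_{e\ni u}|I_e|$ be the total measure of these sets, which is finite. The events $\{e\in\OPT,\ \xi_e\in I_e\}$ for $e\ni u$ are disjoint. Also $\Prb[\xi_e\in I_e]\le1-\exp(-|I_e|)$, since the exponential density is decreasing. By independence,
\[
\sum_{e\ni u}\int_{I_e}\rho_e\le\Prb[\xi_e\in I_e\text{ for some }e\ni u]\le1-\exp(-s).
\]
So the sum in the lemma is at most $1-\exp(-s)-cs$. The maximum of this expression over $s\ge0$ is $g(c)$.
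\end{proof}

We will write $\rho=\kappa_1y^1+\kappa_2y^2+\kappa_3y^3$, where each $y^k$ is a plan and
\[
(\kappa_1,\kappa_2,\kappa_3)=\Big(2,\frac13,\frac14\Big),\qquad\kappa_1+\kappa_2+\kappa_3=\frac{31}{12}.
\]
Each plan in turn takes as much of the remaining part of $\rho$ as the first constraint in~\eqref{eq:plan} allows. The \emph{state} $\omega=(a,b)$ of a vertex records the mass $a$ left at that vertex after the first plan and the mass $b$ left after the second. States will lie in the quadrilateral
\[
P=\{(a,b):0\le b\le a\le a^*,\ b\le b^*\},\qquad a^*=0.117,\quad b^*=0.027.
\]
For $\omega=(a,b)$ and $\omega'$ in $P$, define
\[
z^1(\omega)=\frac{1+a}2,\qquad z^2(\omega)=1-3(a-b),\qquad z^3(\omega)=1-4b,
\]
\[
c^k(\omega,\omega')=\sum_{h=1}^{k}\kappa_h\,z^h(\omega)\,z^h(\omega')\qquad(k=0,1,2,3).
\]
Here superscripts are indices. All the numbers $z^k(\omega)$ lie in $[1/2,1]$.

\begin{fact}\label{fact:table}
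Let $\omega=(a,b)$ and $\omega'$ be in $P$. Then:
\begin{enumerate}
\item[(i)] $c^1(\omega,\omega')\ge0.5585$ if $a=a^*$;
\item[(ii)] $c^2(\omega,\omega')\ge0.78$ if $b=b^*$;
\item[(iii)] $c^3(\omega,\omega')\ge1$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) follows from $z^1(\omega')\ge1/2$. Each $c^k$ is affine in each of its two arguments, so (ii) and (iii) need only be checked at the corners of $P$. The table lists the values, rounded down, as $\omega'$ runs through the four corners in the order of the rows.
\begin{center}\small
\begin{tabular}{c|ccc|cccc|cccc}
$\omega$&$z^1$&$z^2$&$z^3$&\multicolumn{4}{c|}{$c^2(\omega,\omega')$}&\multicolumn{4}{c}{$c^3(\omega,\omega')$}\\\hline
$(0,0)$&.5&1&1&&&&&1.0833&1.0248&1.0248&1.0698\\
$(a^*,0)$&.5585&.649&1&&&&&1.0248&1.0142&1.0047&1.0129\\
$(a^*,b^*)$&.5585&.73&.892&.801&.781&.801&.816&1.0248&1.0047&1.0003&1.0158\\
$(b^*,b^*)$&.5135&1&.892&.846&.789&.816&.860&1.0698&1.0129&1.0158&1.0596
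\end{tabular}
\end{center}
The side $b=b^*$ of $P$ joins the last two corners, which gives (ii).
\end{proof}

Given states $\omega_u=(a_u,b_u)$ for all vertices, write $c_e^k=c^k(\omega_i,\omega_j)$ for $e=(i,j)$. The states have their intended meaning when they solve the system
\begin{equation}\label{eq:system}
a_u=\sum_{e\ni u}\int\pos{\rho_e-c^1_e},\qquad
b_u=\sum_{e\ni u}\int\pos{\rho_e-c^2_e}\qquad(u\in V).
\end{equation}

\begin{theorem}\label{th:main}
Every instance has a vertex-additive policy with reservations whose expected payoff is at least $\frac{12}{31}\opt$ in every arrival order.
\end{theorem}
\begin{proof}
Take a solution of~\eqref{eq:system} in $P^V$. Lemma~\ref{lem:fixed} below shows that one exists. Put $z_u^k=z^k(\omega_u)$ and
\[
\kappa_k\,y_e^k=\min\{\rho_e,c_e^k\}-\min\{\rho_e,c_e^{k-1}\}\qquad(k=1,2,3).
\]
Then $0\le y_e^k\le(c_e^k-c_e^{k-1})/\kappa_k=z_i^kz_j^k$. By Fact~\ref{fact:table}(iii) we have $\rho_e\le1\le c_e^3$, so $\sum_k\kappa_ky_e^k=\rho_e$. The system~\eqref{eq:system} gives, at every vertex $u$,
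\[
\sum_{e\ni u}\int y_e^1\le\frac{1-a_u}{2},\qquad
\sum_{e\ni u}\int y_e^2=3(a_u-b_u),\qquad
\sum_{e\ni u}\int y_e^3=4b_u.
\]
The right-hand sides are $1-z_u^1$, $1-z_u^2$ and $1-z_u^3$. Thus $y^k$ is a $z^k$-plan for each $k$, and
\[
\sum_{k=1}^3\kappa_k\val(y^k)=\sum_e\int w_e\rho_e=\opt.
\]
One of the three plans has value at least $\frac{12}{31}\opt$. Apply Lemma~\ref{lem:prices} to it.
\end{proof}

\subsection{Solution to the system of equations~\eqref{eq:system}}

\begin{lemma}\label{lem:fixed}
The system~\eqref{eq:system} has a solution in $P^V$.
\end{lemma}
\begin{proof}
Denote its right-hand sides by $\tilde a_u$ and $\tilde b_u$. They are continuous in the states by dominated convergence, and $0\le\tilde b_u\le\tilde a_u$. Hence
\[
(\omega_u)_{u\in V}\longmapsto\big(\min\{\tilde a_u,a^*\},\ \min\{\tilde b_u,b^*\}\big)_{u\in V}
\]
is a continuous map of $P^V$ into itself. By Brouwer's theorem it has a fixed point. We show that neither truncation has any effect there.

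If $\tilde a_u>a^*$, then $a_u=a^*$. Fact~\ref{fact:table}(i) and Lemma~\ref{lem:prophet} give $\tilde a_u\le g(0.5585)<0.1162<a^*$, a contradiction. If $\tilde b_u>b^*$, then $b_u=b^*$. Fact~\ref{fact:table}(ii) and Lemma~\ref{lem:prophet} give $\tilde b_u\le g(0.78)<0.0263<b^*$, again a contradiction.
\end{proof}

\section{Lower Bound}

One construction gives all three lower bounds. Its parameters are a rational $\beta\in(0,1)$, a number $r_0\in(0,1)$, a continuous decreasing function $\varphi:[0,r_0]\to[1,2]$, integers $K,J,N\ge2$, and a small $\eps>0$. Put $\delta=r_0/J$ and $\varphi_j=\varphi(j\delta)$. The notation $o(1)$ refers to $N\to\infty$ with the other parameters fixed. Afterwards we let $K,J\to\infty$ and $\eps\to0$.

The graph has two halves. The first half has sets $A_1,\dots,A_K$ in $L$ and $B_0,\dots,B_K$ in $R$, with $|A_k|=n_k$ and $|B_k|=\beta n_k$. Choose the sizes in the order $n_K,\dots,n_0$, so that $n_K\ge N$ and $|B_{k-1}|$ is a multiple of $J^{n_k}$ that is at least $Nn_k^2$. Label each $v\in B_{k-1}$ with a function $\tau_v:A_k\to\{1,\dots,J\}$, using every function equally often. The second half is a copy with the sides exchanged, and we mark it by primes.

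The edges arrive in three batches. An edge is \emph{active} if its value is positive.
\begin{description}
\item[$E_1$:] In each half, all pairs in $A_k\times B_k$ for $1\le k\le K$. Each has the sure value $(2-\beta)/n_k$.
\item[$E_2$:] In each half, all pairs $(u,v)\in A_k\times B_{k-1}$ for $1\le k\le K$. Such an edge has \emph{class} $j=\tau_v(u)$. It is active with probability $\pi_k=1-\exp(-r_0/|B_{k-1}|)$, and then has value $\varphi_j/n_k$. The classes arrive in the order $J,J-1,\dots,1$.
\item[$E_3$:] All pairs in $A_k\times A'_l$ for $1\le k,l\le K$. Each is active with probability $\pi=\eps/|E_3|$, and then has value $2/(Kn_kn_l\pi)$.
\end{description}
This graph is simple and bipartite.

The labels ensure that every subset of $B_{k-1}$ is spread evenly over the classes. Let $F\subseteq B_{k-1}$ have density $y$, and put $y_{uj}=J\,|\{v\in F:\tau_v(u)=j\}|/|B_{k-1}|$. For fixed $j$, the functions $v\mapsto J\cdot\mathbf 1[\tau_v(u)=j]-1$, for $u\in A_k$, are orthogonal under the uniform distribution and have squared norm $J-1$. Their inner products with $\mathbf 1_F$ are $y_{uj}-y$. The Bessel and Cauchy--Schwarz inequalities give
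\begin{equation}\label{eq:mixing}
\frac1{n_k}\sum_{u\in A_k}|y_{uj}-y|\le\sqrt{J/n_k}=o(1).
\end{equation}

\paragraph{The prophet.} Suppose that $r_0=\ln(1/\beta)$. A vertex of $A_k$ has no active edge in $E_2$ with probability $\beta$. Its best active edge in $E_2$ has class $j$ with probability $e^{-(j-1)\delta}-e^{-j\delta}$. The probability that some vertex of $B_{k-1}$ has two active edges in $E_2$ is at most $|B_{k-1}|n_k^2\pi_k^2\le1/N$. So with probability $1-o(1)$ all these best edges form a matching.

This matching leaves a $\mathrm{Binomial}(n_k,\beta)$ number of vertices of $A_k$ free, and it covers only $o(n_k)$ vertices of $B_k$. It can therefore be extended by $(\beta-o(1))n_k$ edges of $A_k\times B_k$ in expectation.

The prophet can use this matching when no edge of $E_3$ is active, which has probability at least $1-\eps$. When exactly one edge of $E_3$ is active, it can take that edge. The expected values of the edges of $E_3$ sum to $2K$, so this case contributes at least $2K(1-\eps)$. In the limit, $\opt/(2K)$ is at least
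\begin{equation}\label{eq:prophet}
1+\beta(2-\beta)+\int_0^{\ln(1/\beta)}\varphi(r)e^{-r}\,dr.
\end{equation}

\paragraph{The online algorithm.} Now let $r_0$ be arbitrary, and fix an algorithm, which may be randomized and may know the order. In what follows, only accepted edges that are active are counted as covering a vertex. Consider the first half; the second is symmetric.

Let $y_k$ be the fraction of $B_k$ not covered by edges of $E_1$, so that $y_0=1$. The corresponding fraction of $A_k$ is $\zeta(y_k)$, where
\[
\zeta(y)=1-\beta(1-y).
\]
Let $n_kx_{kj}$ be the number of accepted active edges of class $j$ at $A_k$. Then $z_k=\zeta(y_k)-\sum_jx_{kj}$ is the fraction of $A_k$ not covered by $E_1\cup E_2$.

\begin{lemma}\label{lem:layers}
Suppose that for each $h\in[0,2]$ there is a non-decreasing function $U_h:[0,1]\to[0,2]$ with
\begin{equation}\label{eq:single}
\beta(2-\beta)(1-y)+\zeta(y)U_h(y)-h^2/4\le1\qquad\text{for all }y\in[0,1].
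\end{equation}
Suppose also that in each half, for each $k$, there is a random $\eta_k\ge0$ with $\Ex[\eta_k]=o(1)$ and
\begin{equation}\label{eq:layer}
\sum_j\varphi_jx_{kj}+hz_k\le\zeta(y_k)U_h(y_{k-1})+\eta_k\qquad\text{simultaneously for all }h\in[0,2].
\end{equation}
Then the expected payoff of the algorithm is at most $2K+4+o(1)$.
\end{lemma}
\begin{proof}
Let $\bar z=\frac1K\sum_kz_k$. Given the first two batches, the expected payoff from $E_3$ is at most $2K\bar z\bar z'\le K\bar z^2+K\bar z'^2$. Charge $K\bar z^2$ to the first half. With $h=2\bar z$, the total amount attributed to this half is
\[
\sum_{k=1}^K\Big(\beta(2-\beta)(1-y_k)+\sum_j\varphi_jx_{kj}+hz_k-\frac{h^2}4\Big).
\]
Replacing $U_h(y_0)$ by $U_h(y_K)$ changes it by at most $2$. Since $\zeta$ and $U_h$ are both non-decreasing, the rearrangement inequality then gives
\[
\sum_{k=1}^K\zeta(y_k)U_h(y_{k-1})\le2+\sum_{k=1}^K\zeta(y_k)U_h(y_k).
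\]
By~\eqref{eq:layer} and~\eqref{eq:single}, the amount attributed to the half is at most $K+2+\sum_k\eta_k$.
\end{proof}

The following inequality will give~\eqref{eq:single}.

\begin{lemma}\label{lem:calculus}
Let $(\beta,\bar s)$ be $(3/7,\,0.85)$ or $(3/8,\,0.625)$. For all $y\in[0,1]$ and $s\in[0,\bar s]$,
\[
\Phi:=\beta(2-\beta)(1-y)+\zeta(y)\int_0^s(1+e^{-2r})\,ye^{-y(s-r)}\,dr+\zeta(y)^2e^{-2ys}\le1.
\]
\end{lemma}
\begin{proof}
Put $t=1-y$ and $m=e^{-ys}$. The integral equals $1-m+y(m-e^{-2s})/(1+t)$. Let $X$ be $ys$ with probability $2t/(1+t)$, and $-2ts$ with probability $y/(1+t)$. Expanding gives
\[
1-\Phi=\zeta(y)\,m^2\big(\Ex[e^X]-1+\beta t\big)-\beta(1-\beta)t.
\]
We have $\Ex[X]=0$, $\Ex[X^2]=2tys^2$ and $\Ex[X^3]=2ty(3y-2)s^3$. Taylor's formula and Jensen's inequality, with weights proportional to $X^2(1-\theta)$, give
\[
\Ex[e^X]-1=\Ex\int_0^1X^2(1-\theta)e^{\theta X}\,d\theta\ge tys^2e^{(3y-2)s/3}.
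\]
This is trivial when $tys=0$. Let $\alpha=\alpha(s)=s^2e^{-2s/3}/\beta$ and $\gamma=\beta/(1-\beta)$. Then $\zeta(y)=(1-\beta)(1+\gamma y)$, and so
\[
1-\Phi\ge\beta(1-\beta)\,tm\,D,\qquad D:=(1+\gamma y)(e^{-ys}+\alpha y)-e^{ys}.
\]
For $0\le x\le0.85$ we have $e^{-x}\ge1-x+x^2/3$ and $2\sinh x\le2x+0.35x^3$. In both cases of the lemma, $s(\gamma/3-0.35s)\ge-0.05$ on $[0,\bar s]$. Therefore
\[
D\ge y\Big(\alpha+\gamma-2s+y\gamma(\alpha-s)+y^2s^2(\gamma/3-0.35s)\Big)\ge yH,
\]
where $H:=\alpha+\gamma-2s+y\big(\gamma(\alpha-s)-0.05s\big)$. Note that $H$ is increasing in $\alpha$.

The function $\alpha(s)$ is convex on $[0,0.85]$, because its second derivative has the sign of $2-8s/3+4s^2/9$. It thus lies above its tangent at the point $s_0$ in the table below. That tangent lies above the affine function $\ell$ with the listed end values. After replacing $\alpha$ by $\ell$, the expression $H$ is affine in each of $s$ and $y$, so it suffices to check the four corners.
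\begin{center}
\begin{tabular}{cc|ccc|cccc}
&&&&&\multicolumn{4}{c}{$H$ at $(s,y)$}\\
$\beta$&$\gamma$&$s_0$&$\ell(0)$&$\ell(\bar s)$&$(0,0)$&$(0,1)$&$(\bar s,0)$&$(\bar s,1)$\\\hline
$3/7$&$3/4$&$0.85$&$-0.42$&$0.955$&$0.33$&$0.015$&$0.005$&$0.04125$\\
$3/8$&$3/5$&$0.5$&$-0.32$&$0.675$&$0.28$&$0.088$&$0.025$&$0.02375$
\end{tabular}
\end{center}
All corner values are positive, so $D\ge0$.
\end{proof}

\begin{lemma}\label{lem:online}
Let $(\beta,\bar s)$ be as in Lemma~\ref{lem:calculus}, let $r_0\le\bar s$, and let $\varphi(r)=1+e^{-2r}$. Every online algorithm has expected payoff at most $2K+4+o(1)$.
\end{lemma}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:layers}. Given $h$ and $y$, define
\[
u_0=h,\qquad u_j=u_{j-1}+(1-e^{-\delta y})\pos{\varphi_j-u_{j-1}},\qquad U_h(y)=u_J.
\]
By induction, each $u_j$ lies in $[0,2]$ and is non-decreasing in $y$. The indices with $\varphi_j>u_{j-1}$ form an initial segment $1,\dots,j^*$, possibly empty. Put $s=j^*\delta$. Unrolling the recursion and using that $\varphi$ is decreasing, we get
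\[
U_h(y)\le he^{-ys}+\int_0^s\varphi(r)\,ye^{-y(s-r)}\,dr.
\]
Since $\zeta(y)he^{-ys}-h^2/4\le\zeta(y)^2e^{-2ys}$, Lemma~\ref{lem:calculus} gives~\eqref{eq:single}.

For~\eqref{eq:layer}, fix $k$ and take $y=y_{k-1}$. Let $F$ be the part of $B_{k-1}$ not covered by $E_1$. Let $f_j=\zeta(y_k)-\sum_{i>j}x_{ki}$ be the fraction of $A_k$ that is free when class $j$ begins. Given the history at that time, the free vertices $u\in A_k$ have an active class-$j$ edge to $F$ independently, with probabilities $1-e^{-\delta y_{uj}}$. Only such vertices can contribute to $x_{kj}$. Their number has variance at most $n_k$, so~\eqref{eq:mixing} implies
\[
x_{kj}\le(1-e^{-\delta y})f_j+\eta_{kj},\qquad\eta_{kj}\ge0,\quad\Ex[\eta_{kj}]=o(1).
\]
As $f_{j-1}=f_j-x_{kj}$, it follows for every $h$ that
\[
\varphi_jx_{kj}+u_{j-1}f_{j-1}=u_{j-1}f_j+(\varphi_j-u_{j-1})x_{kj}\le u_jf_j+2\eta_{kj}.
\]
Summing over $j$, with $f_0=z_k$ and $f_J=\zeta(y_k)$, gives~\eqref{eq:layer}.
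\end{proof}

Take $\beta=3/7$ and $r_0=\ln(7/3)<0.85$. With $\varphi(r)=1+e^{-2r}$, the prophet's value~\eqref{eq:prophet} is
\[
\frac73+\beta-\beta^2-\frac{\beta^3}3=\frac{2626}{1029}.
\]
Together with Lemma~\ref{lem:online}, this proves the main lower bound.

\begin{theorem}\label{th:lower}
No online algorithm has a guarantee below $2626/1029=2.5519\ldots$ on all instances. This holds even for simple bipartite graphs with a known arrival order.
\end{theorem}

\paragraph{Contention resolution.} An OCRS is given a point $x$ of the matching polytope. Each edge is offered to it independently with probability $x_e$, and it selects a matching of offered edges online. It is $c$-selectable if it always selects each $e$ with probability at least $cx_e$.

\begin{theorem}\label{th:ocrs}
No OCRS for bipartite matchings is $0.386$-selectable.
\end{theorem}
\begin{proof}
Take $\beta=3/8$, $r_0=5/8$ and $\varphi(r)=1+e^{-2r}$. Let $x_e$ be $(1-\eps)/n_k$ on $E_1$, $(1-\eps)\pi_k$ on $E_2$, and $(1-\eps)\pi$ on $E_3$. The sum of $x$ at a vertex of $A_k$ is at most $(1-\eps)(\beta+r_0+\eps)\le1$. At a vertex of $B_k$ it is at most $(1-\eps)(1+1/N)$. So $x$ is in the matching polytope for large $N$.

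An online algorithm can offer each active edge to the scheme with the probability that makes the overall rate $x_e$. Given a $c$-selectable scheme, its expected payoff divided by $2K$ is then, in the limit, at least
\[
c\Big(1+\beta(2-\beta)+\int_0^{5/8}\varphi\Big)=c\Big(\frac{143}{64}+\frac{1-e^{-5/4}}2\Big)\ge2.591\,c.
\]
Lemma~\ref{lem:online} gives $c\le1/2.591<0.386$.
\end{proof}

\paragraph{Stationary policies.} Following~\cite{ANN26}, call a policy \emph{stationary} if the joint distribution of its accepted edges and their values is the same in every order. By Lemma~\ref{lem:stationary}, the policy of Theorem~\ref{th:main} is stationary.

\begin{theorem}\label{th:stationary}
There is an instance on which every stationary policy has expected payoff less than $\opt/2.577$.
\end{theorem}
\begin{proof}
Take $\beta=9/20$, $r_0=\ln(20/9)$ and $\varphi(r)=1+(1+r)^{-2}$. Then $r_0<\beta/(1-\beta)$, and~\eqref{eq:prophet} equals $2.5772\ldots$. It remains to verify the hypotheses of Lemma~\ref{lem:layers}.

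Let $\mu$ be the distribution of the matching $M$ of accepted active edges. Fix $k$ and $j$, and let $e$ be a class-$j$ edge at $A_k$. Considering an order in which $e$ comes last shows that $\mu(M+e)\le\frac{\pi_k}{1-\pi_k}\mu(M)$ for all $M\not\ni e$. Put $\Delta_j(M)=x_{kj}-\delta z_ky_{k-1}$. Adding $e$ changes $\Delta_j$ by at most $2/n_k$. By~\eqref{eq:mixing}, the number of such edges that can be added to $M$ is at most $(z_ky_{k-1}+o(1))\,n_k|B_{k-1}|/J$. Hence
\[
\Ex\big[x_{kj}\pos{\Delta_j}\big]
=\frac1{n_k}\sum_e\sum_{M\not\ni e}\mu(M+e)\pos{\Delta_j(M+e)}
\le\Ex\big[\delta z_ky_{k-1}\pos{\Delta_j}\big]+o(1).
\]
Thus $\Ex[(\pos{\Delta_j})^2]=o(1)$, and so $\Ex\pos{\Delta_j}=o(1)$.

Let $U=U_h(y)$ be the unique solution of $U=h+\delta y\sum_j\pos{\varphi_j-U}$. It lies in $[0,2]$ and is non-decreasing in $y$. For $y=y_{k-1}$,
\[
\sum_j\varphi_jx_{kj}+hz_k
=\zeta(y_k)U+\sum_j(\varphi_j-U)x_{kj}-(U-h)z_k
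\le\zeta(y_k)U+2\sum_j\pos{\Delta_j}.
\]
This is~\eqref{eq:layer}.

For~\eqref{eq:single}, let $s\le r_0$ be $\delta$ times the number of indices with $\varphi_j>U$, and put $f=\int_0^s\varphi=s+s/(1+s)$. Then $U\le(h+yf)/(1+ys)$. With $z=\zeta(y)/(1+ys)\le1$, we obtain $\zeta(y)U-h^2/4\le z^2+zyf$. Using $1-z=zys+\beta(1-y)$, one checks that
\[
1-z^2-zyf-\beta(2-\beta)(1-y)
=\frac{y(1-y)}{1+ys}\big(\beta-(1-\beta)s\big)\Big(\beta-\frac{zs}{1+s}\Big).
\]
Every factor on the right is non-negative, because $s\le\beta/(1-\beta)$.
\end{proof}

\end{document}
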